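# Free families of full Souslin trees and the exact role of diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rinot, Yadai and You obtained $2^{\lambda^+}$ full $\lambda^+$-Souslin trees, with all products of fewer than $\lambda$ of them Souslin, from $\diamondsuit(\lambda)$ and square with built-in diamond. We weaken the second hypothesis to $\square^B_\lambda$ and $2^\lambda=\lambda^+$, and we strengthen the conclusion to all products of fewer than $\lambda$ distinct cones. We prove in ZFC that $\diamondsuit(\lambda)$ is necessary even for one full $\lambda^+$-Souslin tree, so the result is an equivalence. We also prove that a limit cardinal carrying a full Souslin tree is Mahlo. This determines the cardinals that carry full Souslin trees in $L$.

## 1. Introduction

Let $\kappa$ be regular and uncountable. An *$\alpha$-branch* of a $\kappa$-tree is a chain meeting exactly the levels below $\alpha$. It *vanishes* if it has no upper bound. The tree is *full* if at most one $\alpha$-branch vanishes for each limit $\alpha<\kappa$. It is *normal* if every node has extensions on all higher levels. A *binary splitting* tree is a downward closed subset of ${}^{<\kappa}2$ containing both immediate successors of each of its nodes. Products of trees are taken level by level. We write $\operatorname{acc}(C)$ for the set of nonzero $\delta\in C$ with $\sup(C\cap\delta)=\delta$.

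Let $\lambda$ be regular and uncountable, and put $S=\{\alpha<\lambda^+:\operatorname{cf}\alpha=\lambda\}$. A *partial square* is a sequence $\langle C_\alpha:\alpha\in\Gamma\rangle$ such that:

- $\Gamma\supseteq S$ is a set of limit ordinals below $\lambda^+$, and $C_\alpha$ is club in $\alpha$;
- if $\delta\in\operatorname{acc}(C_\alpha)$, then $\delta\in\Gamma$ and $C_\delta=C_\alpha\cap\delta$.

Baumgartner's principle $\square^B_\lambda$, a weakening of $\square_\lambda$, asserts that there is a partial square whose clubs have order type at most $\lambda$.

### Previous results

Answering a question of Kunen, Shelah [Sh] showed that a Mahlo cardinal can carry a full Souslin tree. At successor cardinals, the best results I know are the following, due to Rinot, Yadai and You [RYY].

- Their main result, Theorem C, assumes $\diamondsuit(\lambda)$ and square with built-in diamond at $\lambda$. It gives $2^{\lambda^+}$ binary splitting full $\lambda^+$-trees such that every nonempty product of fewer than $\lambda$ distinct ones is Souslin.
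- Their Theorem 5.1 gets the same conclusion from $\diamondsuit(\lambda)$, $\square^B_\lambda$, $2^\lambda=\lambda^+$ and the proxy principle $\mathrm P^-(\lambda^+,2,\sqsubseteq_\lambda,\lambda^+,\{S\})$.
- Without an extra guessing hypothesis, their Theorem 5.4 gets a single full $\lambda^+$-Souslin tree from $\diamondsuit(\lambda)$, $\square_\lambda$ and $2^\lambda=\lambda^+$.
- They observe that $\lambda^{<\lambda}=\lambda$ is necessary.

### New results

Call a family $\langle T^\eta\rangle$ of $\lambda^+$-trees *jointly $\lambda$-free* if it has the following property. Whenever $0<\chi<\lambda$, $\epsilon<\lambda^+$, and $(\eta_j,t_j)$ for $j<\chi$ are distinct pairs with $t_j\in T^{\eta_j}_\epsilon$, the product of the cones $\{t\in T^{\eta_j}:t\ge t_j\}$ is $\lambda^+$-Souslin. For rooted trees, the case $\epsilon=0$ is the product property of [RYY]. The case in which all $\eta_j$ coincide says that each tree is $\lambda$-free.

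Let $\Phi(\lambda)$ be the statement: *there is a jointly $\lambda$-free family of $2^{\lambda^+}$ normal, binary splitting, full $\lambda^+$-trees.*

**Theorem 1.** *Let $\lambda$ be regular and uncountable, and assume $\square^B_\lambda$ and $2^\lambda=\lambda^+$. The following are equivalent.*

1. *$\diamondsuit(\lambda)$.*
2. *There is a normal full $\lambda^+$-Aronszajn tree.*
3. *There is a full $\lambda^+$-Souslin tree.*
4. *$\Phi(\lambda)$.*

The implication (1)$\Rightarrow$(4) removes the proxy hypothesis from [RYY, Theorem 5.1] and the built-in diamond from [RYY, Theorem C]. It also has a stronger conclusion than either.

The construction works under still weaker hypotheses. A *thread* through a partial square is a club $D\subseteq\lambda^+$ such that $\delta\in\Gamma$ and $D\cap\delta=C_\delta$ for all $\delta\in\operatorname{acc}(D)$. We use two principles.

- $\square^B(\lambda^+)$: there is a partial square with no thread. This follows from $\square^B_\lambda$, and also from Todorčević's $\square(\lambda^+)$.
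- $\clubsuit^{\rm loc}_\lambda$: there are functions $q_\delta$, for limit $\delta<\lambda^+$, each mapping a cofinal subset of $\delta$ into $\lambda$, such that $\{\delta<\alpha:q_\delta\subseteq g\}$ is stationary in $\alpha$ for all $\alpha\in S$ and $g:\alpha\to\lambda$.

**Theorem 2.** *Assume $\lambda=\lambda^{<\lambda}>\omega$, $2^\lambda=\lambda^+$ and $\square^B(\lambda^+)$.*

1. *If $\clubsuit^{\rm loc}_\lambda$ holds, then so does $\Phi(\lambda)$.*
2. *In any case, there is a jointly $\lambda$-free family of $2^{\lambda^+}$ normal rooted $\lambda^+$-trees in which every chain of size less than $\lambda$ has an upper bound.*

For comparison with (2), Rinot [R] obtains one Souslin tree with this closure property from the same arithmetic and $\square(\lambda^+,{<}\lambda)$. The constructions of free trees that I know assume additional guessing; see [BRY].

**Theorem 3 (ZFC).**

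1. *If there is a normal full $\lambda^+$-Aronszajn tree, or any full $\lambda^+$-Souslin tree, then $\lambda$ is regular and uncountable and $\diamondsuit(\lambda)$ holds.*
2. *If a regular limit cardinal $\kappa>\omega$ carries a full Souslin tree, then the regular $\mu<\kappa$ satisfying $\diamondsuit(\mu)$ form a stationary set. In particular, $\kappa$ is strongly Mahlo.*

**Corollary 4.**

1. *In $L$, a regular uncountable $\kappa$ carries a full Souslin tree if and only if it is the successor of a regular uncountable cardinal, or is Mahlo and not weakly compact.*
2. *$\mathrm{GCH}+\square_{\omega_1}$ does not imply that there is a full $\aleph_2$-Souslin tree.*
3. *If $\kappa$ is inaccessible and is not weakly compact in $L$, then $\mathrm{Col}(\omega_1,{<}\kappa)$ forces $\Phi(\omega_1)$. Hence, relative to a Mahlo cardinal, $\Phi(\omega_1)$ is consistent with the failure of $\square^B_{\omega_1}$.*

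### Method and credit

Omitting a guessed branch unless it is one of the canonical branches is the device of [Sh] and [RYY]. Indexing the trees by ${}^{\lambda^+}2$ follows [RYY]. Lemma 2.1 is the standard amenability argument (cf. [BR1]). Lemma 2.2 is a Kunen-style diagonalization, as in [R]. Our subdivision of intervals is a form of Todorčević's walks [T], and related ways of moving guesses to cofinality $\lambda$ occur in [KS] and [BR2]. The coding in Section 5 is in the spirit of Devlin [D].

There are two main new steps. Lemma 2.3 extracts simultaneous guessing of $\lambda^+$ many targets from a plain square, by minimizing the depth at which guessing occurs. That guessing takes place several subdivisions below the square sequence, where coherence is lost. To compensate, each canonical extension of a node records how it was produced. This lets a single guess treat all possible histories of a tuple of nodes at once.

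## 2. A guessing lemma

In Sections 2–4 we assume $\lambda=\lambda^{<\lambda}>\omega$ and $\kappa=\lambda^+=2^\lambda$, and we fix a partial square $\langle C_\beta:\beta\in\Gamma\rangle$ with no thread. A set is *small* if it has size less than $\lambda$. For limit $\beta\notin\Gamma$, choose a small club $C_\beta\subseteq\beta$. Put $C_{\beta+1}=\{\beta\}$.

An *interval* is a set $[\gamma,\beta)$ with $\gamma<\beta<\kappa$. Its *children* are the maximal intervals contained in $[\gamma,\beta)\setminus C_\beta$. Each child has one of two forms:

- $[\gamma,\min(C_\beta\setminus\gamma))$;
- $[\zeta+1,\zeta')$, where $\zeta<\zeta'$ are consecutive points of $C_\beta\setminus\gamma$.

For $\alpha\in S$, the *$\alpha$-intervals of depth $1$* are the children of $[0,\alpha)$. Those of depth $n+1$ are the children of those of depth $n$. Every $\alpha$-interval is disjoint from $C_\alpha$. Hence:

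$(*)$ If $\epsilon\in C_\alpha$ and an $\alpha$-interval contains a point above $\epsilon$, then it lies entirely above $\epsilon$.

**Lemma 2.1.** *For each club $E\subseteq\kappa$ there are arbitrarily large $\delta\in\operatorname{acc}(E)$ of cofinality $\omega$ such that either $\delta\notin\Gamma$ or $(E\cap\delta)\setminus C_\delta$ is unbounded in $\delta$.*

*Proof.* Otherwise Fodor's lemma gives $\epsilon<\kappa$ and a stationary $B\subseteq\Gamma\cap\operatorname{acc}(E)$ above $\epsilon$ such that $E\cap[\epsilon,\delta)\subseteq C_\delta$ for all $\delta\in B$. For $\delta<\delta'$ in $B$ we get $\delta\in\operatorname{acc}(C_{\delta'})$, so $C_\delta=C_{\delta'}\cap\delta$. Then $\bigcup_{\delta\in B}C_\delta$ is a thread. ∎

**Lemma 2.2.** *One can assign to each interval $I=[\gamma,\beta)$ a small set $P_I\subseteq V_\beta$ so that the following hold.*

*(a) If $f\in P_I$ is a function and $x\in\operatorname{dom}(f)\cap(P_I\cup\omega)$, then $f(x)\in P_I$.*

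*(b) For every $A:\kappa\to H_\kappa$ there is a club $D\subseteq\kappa$ such that, for all $\alpha\in S\cap D$, the set*
$$\{\min I: I\text{ is an $\alpha$-interval and }A(\min I)\in P_I\}$$
*is unbounded in $\alpha$.*

*Proof.* It suffices to arrange (b), since closing under (a) keeps a set small and inside $V_\beta$.

Enumerate $H_\kappa$ as $\langle z_\xi:\xi<\kappa\rangle$, and put $N_\beta=\{z_\xi:\xi<\beta\}\cap V_\beta$. Write $N_\beta$ as an increasing union of small sets $N_{\beta,i}$, $i<\lambda$. Define the small sets
$$Q_{\beta,i}=\begin{cases}N_{\beta,i}&\text{if }\beta\in\Gamma,\\ \bigcup\{N_{\delta,i}:\delta\in C_\beta\cup\{\beta\}\}&\text{otherwise,}\end{cases}$$
$$P^i_{[\gamma,\beta)}=\{h(i,\gamma):h\in Q_{\beta,i}\text{ is a function defined at }(i,\gamma)\}.$$

Call $\delta$ *$(i,A)$-good* if, for all $\alpha\in S$ above $\delta$ and all $\epsilon\in C_\alpha\cap\delta$, some $\alpha$-interval $I$ above $\epsilon$ satisfies $A(\min I)\in P^i_I$. It suffices to find $i$ such that for every $A$ the $(i,A)$-good ordinals are unbounded in $\kappa$. Their limit points then witness (b) for the sets $P^i_I$.

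Suppose there is no such $i$. For each $i<\lambda$, choose $A_i$ with only boundedly many $(i,A_i)$-good ordinals, and fix a common bound below $\kappa$. For $\gamma<\kappa$, let $h_\gamma\in H_\kappa$ be the function $(i,\xi)\mapsto A_i(\xi)$ on $\lambda\times(\gamma+1)$. Let $E$ be the club of limit ordinals $\delta$ such that $h_\gamma\in N_\delta$ for all $\gamma<\delta$.

Take $\delta$ as in Lemma 2.1, above the common bound. Choose an increasing sequence $\langle\delta_m:m<\omega\rangle$ in $E$ with limit $\delta$. If $\delta\in\Gamma$, choose it outside $C_\delta$, and let $[\gamma_m,\beta_m)$ be the child of $[0,\delta)$ containing $\delta_m$. Since $\gamma_m$ is zero or a successor, $\gamma_m<\delta_m<\beta_m$, and therefore $h_{\gamma_m}\in N_{\beta_m}$. The $\gamma_m$ converge to $\delta$.

Choose $i<\lambda$ so large that for all $m$ we have $h_{\delta_m}\in N_{\delta,i}$ and, if $\delta\in\Gamma$, also $h_{\gamma_m}\in N_{\beta_m,i}$. We show that $\delta$ is $(i,A_i)$-good, which is a contradiction.

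Let $\alpha$ and $\epsilon$ be as in the definition. Starting from $[0,\alpha)$, pass repeatedly to the child containing $\delta$, as long as there is one. Right endpoints decrease, so we reach an interval $[\gamma,\beta)\ni\delta$ with $\delta\in C_\beta$. Here $\gamma<\delta$, because $\gamma$ is zero or a successor. If $\delta\notin\operatorname{acc}(C_\beta)$, pass once more, to the child with right endpoint $\delta$. In either case we end with an interval, which we now call $J=[\gamma,\beta)$, such that
$$\gamma<\delta\quad\text{and}\quad\delta\in\operatorname{acc}(C_\beta)\cup\{\beta\}.$$

If $\beta\notin\Gamma$, then $\beta\ne\alpha$, so $J$ is an $\alpha$-interval. It lies above $\epsilon$ by $(*)$. Take $m$ with $\delta_m\ge\gamma$. Since $h_{\delta_m}\in Q_{\beta,i}$, we have $A_i(\gamma)\in P^i_J$.

If $\beta\in\Gamma$, then $\delta\in\Gamma$ and $C_\beta\cap\delta=C_\delta$. Take $m$ with $\gamma_m>\max\{\gamma,\epsilon\}$. Then $I=[\gamma_m,\beta_m)$ is a child of $J$, and $h_{\gamma_m}$ witnesses that $A_i(\gamma_m)\in P^i_I$. ∎

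From now on, a *closed set* means a nonempty bounded closed subset of $\kappa$. In particular it has a maximum.

**Lemma 2.3.** *There are a set $Z$ of intervals and, for each $I=[\gamma,\beta)\in Z$, a small closed set $c_I\subseteq[\gamma,\beta]$ that contains $\beta$ only if $\beta\in\operatorname{acc}(c_I)$, with the following property.*

*Let $F_\xi:\kappa\to\kappa$, for $\xi<\kappa$, satisfy $F_\xi(\zeta)>\zeta$ for all $\zeta$. Then there are stationarily many $\alpha\in S$ such that for all $\xi,\epsilon<\alpha$ there are intervals $I_1,\dots,I_n$ satisfying:*

1. *$I_1$ is a child of $[0,\alpha)$ lying above $\epsilon$, and each $I_{l+1}$ is a child of $I_l$;*
2. *$I_n\in Z$, and $I_l\notin Z$ for $l<n$;*
3. *for some $\zeta$, the ordinals $\zeta$ and $F_\xi(\zeta)$ are consecutive points of $c_{I_n}$.*

*Proof.* Fix sets $P_I$ as in Lemma 2.2.

*The sets $c_I$.* Given $I=[\gamma,\beta)$, consider the functions $f\in P_I$ that map some $\theta\in S$ above $\gamma$ into itself and satisfy $f(\zeta)>\zeta$ throughout. List them as $f_k:\theta_k\to\theta_k$, for $k<\nu$, where $\nu<\lambda$ and the $\theta_k$ are nondecreasing. Since $P_I\subseteq V_\beta$, each $\theta_k<\beta$.

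Put $\zeta_0=\gamma$ and $\zeta_{k+1}=f_k(\zeta_k)$, and take suprema at limits. Inductively $\zeta_k<\theta_k$ for $k<\nu$, using $\operatorname{cf}\theta_k=\lambda$ at limit steps. Then $c_I=\{\zeta_k:k\le\nu\}$ has the required form. For each listed $f$, it has consecutive points of the form $\zeta,f(\zeta)$.

*The set $Z$.* For $A:\kappa\to H_\kappa$ and countable $a\subseteq\kappa$, put
$$Z(A,a)=\{I:A(\min I)\in P_I\text{ and }a\subseteq P_I\}.$$
Call a set of intervals *$n$-cofinal in $\alpha$* if the left endpoints of those of its members that are $\alpha$-intervals of depth at most $n$ are unbounded in $\alpha$. Put
$$S_n(A)=\{\alpha\in S: Z(A,a)\text{ is $n$-cofinal in $\alpha$ for every countable }a\subseteq\alpha\}.$$
Note that $S_0(A)=\emptyset$. Enumerate the countable subsets of $\kappa$ as $\langle a_\xi:\xi<\kappa\rangle$. Since $\lambda^{\aleph_0}=\lambda$, there is a club $D^*$ such that, for $\alpha\in S\cap D^*$, each countable subset of $\alpha$ is $a_\xi$ for some $\xi<\alpha$.

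**(i)** *For every $A$, the set $S\setminus\bigcup_nS_n(A)$ is nonstationary.*

Apply Lemma 2.2(b) to the function sending $\gamma$ to an $\omega$-sequence that lists $\{A(\gamma)\}\cup a_\xi$, and call the resulting club $D_\xi$. Let $\alpha\in S\cap D^*$ lie in the diagonal intersection of the $D_\xi$. By Lemma 2.2(a), and since $\operatorname{cf}\alpha>\omega$, for each countable $a\subseteq\alpha$ the set $Z(A,a)$ is $n$-cofinal in $\alpha$ for some $n$. If for each $n$ some set $b_n$ witnessed $\alpha\notin S_n(A)$, this would fail for $a=\bigcup_nb_n$.

**(ii)** *For every sequence $\langle A_\xi:\xi<\kappa\rangle$ there is $A$ such that, for all $n$, if $\xi<\alpha\in S_n(A)$ then $\alpha\in S_n(A_\xi)$.*

Put $A(\gamma)=\langle A_\xi(\gamma):\xi<\gamma\rangle$. By Lemma 2.2(a), every member of $Z(A,a\cup\{\xi\})$ lying above $\xi$ belongs to $Z(A_\xi,a)$. This proves (ii).

There is an $n$ such that $S_n(A)$ is stationary for every $A$. Otherwise we could combine a counterexample for each $n$ by (ii) and contradict (i). Fix the least such $n$. Then $n\ge1$, and there is $A^*$ with $S_{n-1}(A^*)$ nonstationary. For countable $a$, put
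$$B_a=\{\alpha\in S:a\subseteq\alpha\text{ and }Z(A^*,a)\text{ is not $(n-1)$-cofinal in }\alpha\}.$$

**(iii)** *There is $a^*$ such that $B_{a^*}\cap S_n(A)$ is stationary for every $A$.*

Otherwise, choose for each $\xi$ a function $A_\xi$ and a club $E_\xi$ disjoint from $B_{a_\xi}\cap S_n(A_\xi)$. Combine the $A_\xi$ into $A$ by (ii). Take $\alpha\in S_n(A)\setminus S_{n-1}(A^*)$ in $D^*$ and in the diagonal intersection of the $E_\xi$. Then $\alpha\in B_{a_\xi}$ for some $\xi<\alpha$. But also $\alpha\in S_n(A_\xi)\cap E_\xi$, a contradiction.

Put $Z=Z(A^*,a^*)$.

*Verification.* Given the $F_\xi$, let $A_\xi(\gamma)$ be the two-term sequence $\langle A^*(\gamma),F_\xi{\restriction}\theta\rangle$, where $\theta$ is the least member of $S$ above $\gamma$ that is closed under $F_\xi$. Combine the $A_\xi$ into $A$ by (ii). We show that every $\alpha\in B_{a^*}\cap S_n(A)$ works.

Let $\xi,\epsilon<\alpha$. Since $\alpha\in B_{a^*}$, we may increase $\epsilon$ so that $\epsilon\in C_\alpha$ and no $\alpha$-interval of depth less than $n$ above $\epsilon$ belongs to $Z$. Since $\alpha\in S_n(A_\xi)$, there is an $\alpha$-interval $I\in Z(A_\xi,a^*)\subseteq Z$ above $\epsilon$ of depth at most $n$. Its depth is therefore exactly $n$.

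Let $I_1,\dots,I_n=I$ be the chain of children leading to $I$. All of them lie above $\epsilon$ by $(*)$, so (1) and (2) hold. A restriction of $F_\xi$ is among the functions used to define $c_I$, so (3) holds. ∎

## 3. The construction

Fix $Z$ and the sets $c_I$ from Lemma 2.3, and a $\clubsuit^{\rm loc}_\lambda$-sequence $\langle q_\delta\rangle$. We build downward closed trees $T^\eta\subseteq{}^{<\kappa}\lambda$ for all $\eta\in{}^\kappa2$. We write $|x|$ for the length of a sequence $x$, and identify a branch with its union.

Informally, we extend a node across $[\gamma,\beta)$ by extending it across the children in order, writing a code at each point of $C_\beta$. If the interval belongs to $Z$, we first follow $c_I$ and consult guesses along the way.

### 3.1. Plans and tables

Let $\mathcal C$ consist of the closed sets that are small, or are initial segments of $C_\alpha\cup\{\alpha\}$ for some $\alpha\in\Gamma$. An infinite set of the second kind is the union of $C_\delta$ and a finite set, where $\delta$ is its largest accumulation point. Hence at most $\lambda$ members of $\mathcal C$ have any given maximum.

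A *plan* is a triple $p=(c,k,i)\in\mathcal C\times2\times\lambda$. Its *top* is $\max c$. For $\zeta\in c$, put $p|\zeta=(c\cap(\zeta+1),k,i)$. For $\beta\in\Gamma$, put
$$p_\beta=(C_\beta\cup\{\beta\},0,0).$$
Thus $p_\beta|\delta=p_\delta$ for $\delta\in\operatorname{acc}(C_\beta)$.

For each $\beta<\kappa$, fix an injection $(p,\gamma)\mapsto\#(p,\gamma)\in\lambda$ on the pairs such that $p$ is a plan with top $\beta$ and $\gamma\le\beta$.

A *table of height $\theta<\kappa$* is a function of size at most $\lambda$, with values in ${}^\theta\lambda$, whose domain is contained in $W\times{}^{\le\theta}\lambda$ for some small $W\subseteq{}^\theta2$. Since $2^\lambda=\kappa$, we can fix pairs $(\theta_\beta,\tau_\beta)$, for $0<\beta<\kappa$, such that $\theta_\beta<\beta$, $\tau_\beta$ is a table of height $\theta_\beta$, and every pair consisting of an ordinal and a table of that height occurs.

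### 3.2. The inductive requirements

At stage $\beta$ we define, for all $\eta$ simultaneously:

- the level $T^\eta_\beta$;
- total maps $e_\beta,e^*_\beta:T^\eta_{\le\beta}\to T^\eta_\beta$;
- a partial map $R_p$ from $T^\eta_{\le\beta}$ to $T^\eta_\beta$ for each plan $p$ with top $\beta$.

All of these depend on $\eta$ only through $\eta{\restriction}\beta$. We suppress $\eta$ from the notation for the maps. Each map sends a node to an extension of itself. In particular, $e_\beta$ and $e^*_\beta$ are the identity on $T^\eta_\beta$. Put
$$R^+_p(x)=R_p(x)^\frown\langle\#(p,|x|)\rangle.$$

For $p=(c,k,i)$ with top $\beta$, the map $R_p$ is given by three rules. An expression containing an undefined term is undefined.

- **(R1)** If $c\cap[|x|,\beta)=\emptyset$, then $R_p(x)=e_\beta(x)$.
- **(R2)** If $c\cap[|x|,\beta)$ has a maximum $\zeta$, then $R_p(x)$ is $e_\beta(R^+_{p|\zeta}(x))$ when $k=0$, and $e^*_\beta(R^+_{p|\zeta}(x))$ when $k=1$.
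- **(R3)** Otherwise, $R_p(x)=\bigcup\{R_{p|\zeta}(x):\zeta\in c\cap[|x|,\beta)\}$, provided this $\beta$-branch belongs to $T^\eta_\beta$.

By induction, whenever $R_p(x)$ is defined,
$$R_p(x){\restriction}(\zeta+1)=R^+_{p|\zeta}(x)\qquad\text{for all }\zeta\in c\cap[|x|,\beta).\tag{3.1}$$

A *section of height $\beta$* is a partial function $\sigma$ on ${}^\kappa2$ with $\sigma(\eta)\in T^\eta_\beta$, whose definedness and value at $\eta$ depend only on $\eta{\restriction}\beta$. It is *narrow* if $\{\sigma(\eta)(\zeta):\eta\in\operatorname{dom}\sigma\}$ is small for every $\zeta<\beta$. Narrowness will let us avoid vanishing branches in all the trees with a single plan.

We maintain four conditions.

- **(H1)** There are narrow sections $\sigma_{\beta,i}$ of height $\beta$, for $i<\lambda$, such that every node of every $T^\eta_\beta$ equals $\sigma_{\beta,i}(\eta)$ for some $i$. We fix them at stage $\beta$.
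- **(H2)** Applied pointwise, each of $e_\beta$, $e^*_\beta$ and $R_p$ takes narrow sections to narrow sections.
- **(H3)** If $\beta\in\Gamma$, then $R_{p_\beta}$ is total.
- **(H4)** If $\beta$ is a limit, each $T^\eta_\beta$ omits at most one $\beta$-branch. Moreover, for each $\zeta<\beta$, the following set is small:
$$O_{\beta,\zeta}=\{\rho(\zeta):\rho\text{ is a $\beta$-branch omitted from }T^\eta_\beta\text{ for some }\eta\}.$$

### 3.3. The level

Put $T^\eta_0=\{\emptyset\}$ and $T^\eta_{\zeta+1}=\{t^\frown\langle i\rangle:t\in T^\eta_\zeta,\ i<\lambda\}$. If $\beta\notin\Gamma$ is a limit, let $T^\eta_\beta$ consist of all $\beta$-branches.

Suppose $\beta\in\Gamma$, and let $x\in T^\eta_{<\beta}$. By induction on $\zeta\in C_\beta\setminus|x|$, the node $R_{p_\beta|\zeta}(x)$ is defined. At accumulation points this follows from $p_\beta|\zeta=p_\zeta$ and (H3). We therefore have a *canonical branch*
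$$b_\beta(x)=\bigcup\{R_{p_\beta|\zeta}(x):\zeta\in C_\beta\setminus|x|\}.$$
Also put
$$f^\eta_\beta=\bigcup\{\sigma_{\gamma,q_\beta(\gamma)}(\eta):\gamma\in\operatorname{dom}q_\beta\},$$
provided all the terms are defined and form a chain. Let $T^\eta_\beta$ consist of all $\beta$-branches, except that we omit $f^\eta_\beta$ if it is defined and is not a canonical branch.

Then (H3) holds, with $R_{p_\beta}(x)=b_\beta(x)$ for $|x|<\beta$. For (H4), given $\zeta<\beta$, choose $\gamma\in\operatorname{dom}q_\beta$ above $\zeta$ and use the narrowness of $\sigma_{\gamma,q_\beta(\gamma)}$.

**Lemma 3.1.** *If $\beta\in S$, then every $\beta$-branch of $T^\eta_{<\beta}$ is canonical.*

*Proof.* Given a branch $\rho$, use (H1) to choose $g:\beta\to\lambda$ with $\rho{\restriction}\gamma=\sigma_{\gamma,g(\gamma)}(\eta)$ for all $\gamma<\beta$. For stationarily many $\delta\in\operatorname{acc}(C_\beta)$ we have $q_\delta\subseteq g$, and hence $f^\eta_\delta=\rho{\restriction}\delta$. Such a $\delta$ lies in $\Gamma$, and $\rho{\restriction}\delta$ was not omitted. So $\rho{\restriction}\delta=b_\delta(x_\delta)$ for some $x_\delta$ with $|x_\delta|<\delta$.

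By pressing down, there is $\zeta\in C_\beta$ such that $|x_\delta|\le\zeta<\delta$ for unboundedly many of these $\delta$. For each of them, (3.1) gives
$$\rho(\zeta)=\#(p_\delta|\zeta,|x_\delta|)=\#(p_\beta|\zeta,|x_\delta|).$$
So these $x_\delta$ all have the same length. Being initial segments of $\rho$, they are a single node $x$. Then $\rho{\restriction}\delta=R_{p_\beta|\delta}(x)$ for unboundedly many $\delta$, and $\rho=b_\beta(x)$. ∎

### 3.4. The maps

Let $c$ be a small closed set with $\max c\le\beta$, let $k<2$, and let $\gamma\le\max c$. Put $\zeta=\min(c\setminus\gamma)$. By (H4) and the injectivity of $\#$, there is a least $i<\lambda$ such that
$$\#\big((c,k,i)|\zeta,\gamma\big)\notin\bigcup\{O_{\delta,\zeta}:\delta\in\operatorname{acc}(c),\ \delta>\zeta\}.$$
Write $s(c,k,\gamma)$ for the plan $(c,k,i)$. It does not depend on $\eta$.

When this plan is applied to a node of length $\gamma$ in any $T^\eta$, the proviso in (R3) never fails. Indeed, by (3.1) each branch arising there takes the displayed value at $\zeta$, so it was not omitted.

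For $\gamma<\beta$, put
$$p_{\gamma,\beta}=\begin{cases}p_\beta&\text{if }\beta\in\Gamma,\\ s(C_\beta\cup\{\beta\},0,\gamma)&\text{otherwise.}\end{cases}$$
Put $d_\beta(x)=R_{p_{|x|,\beta}}(x)$ if $|x|<\beta$, and $d_\beta(x)=x$ if $|x|=\beta$. For $|x|<\beta$ and $I=[|x|,\beta)$, define
$$e_\beta(x)=\begin{cases}d_\beta(x)&\text{if }I\notin Z,\\ d_\beta\big(R_{s(c_I,1,|x|)}(x)\big)&\text{if }I\in Z.\end{cases}\tag{3.2}$$

This is not circular. Each use here of a plan with top $\beta$ falls under (R3), or under (R2) with $\beta=\zeta+1$. In the latter case $e_\beta$ is applied only to a node of length $\beta$, where it is the identity. All the values are defined, by (H3) and the choice of the plans $s(c,k,\gamma)$.

Next, suppose that $y=\tau_\beta(\eta{\restriction}\theta_\beta,x)$ is defined, belongs to $T^\eta_{\theta_\beta}$, and extends $x$. Then put $e^*_\beta(x)=e_\beta(y)$. In all other cases put $e^*_\beta(x)=e_\beta(x)$. Rules (R1)–(R3) now define all the remaining maps $R_p$ with top $\beta$.

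### 3.5. Verification of (H2) and (H1)

Rule (R3) preserves narrowness, because the value at each coordinate is already given by an earlier map $R_{p|\zeta}$. Appending $\#(p,|x|)$ also preserves narrowness, because that symbol is constant along a section. The plans used in $d_\beta$ and (3.2) depend on $|x|$ and $\beta$ alone. Hence $d_\beta$ and $e_\beta$ preserve narrowness.

Now apply $e^*_\beta$ to a narrow section $\sigma$. The table can be used only if $\sigma$ has height at most $\theta_\beta$, and only for a small set of restrictions $\eta{\restriction}\theta_\beta$. The nodes $y$ that it supplies therefore form a section with small range, which is narrow. So the image of $\sigma$ is pieced together from two narrow sections, and is narrow. Rules (R1) and (R2) now give the rest of (H2).

Condition (H1) is trivial at $0$. At a successor stage, append each $i<\lambda$ to each section fixed at the previous stage.

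If $\beta$ is a limit of cofinality less than $\lambda$, fix a small cofinal $c\subseteq\beta$. For each $g:c\to\lambda$, take the section
$$\eta\mapsto\bigcup_{\gamma\in c}\sigma_{\gamma,g(\gamma)}(\eta),$$
defined when all terms are defined and the union lies in $T^\eta_\beta$. These $\lambda$ sections are narrow and cover every $T^\eta_\beta$.

If $\beta\in S$, take the images under $R_{p_\beta}$ of the sections $\sigma_{\gamma,i}$ with $\gamma<\beta$ and $i<\lambda$. They are narrow by (H2), and they cover the levels by Lemma 3.1.

This completes the construction. Each $T^\eta$ has levels of size at most $\lambda$ by (H1). It is normal because the maps $e_\beta$ are total, and it is full by (H4).

## 4. The family is jointly $\lambda$-free

A *route* is a nonempty finite sequence $r=\langle r_0,\dots,r_m\rangle$ of plans with strictly increasing tops. For $x\in T^\eta$, put
$$r^\eta(x)=R^+_{r_m}(\cdots R^+_{r_0}(x)\cdots)$$
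when this is defined.

**Lemma 4.1.** *If $r$ and $\bar r$ are routes and $r^\eta(x)=\bar r^{\,\eta}(x)$, then $r=\bar r$.*

*Proof.* We recover $r$ from $y=r^\eta(x)$ and $|x|$. The length of $y$ gives the top of $r_m$. The last entry of $y$ then gives both $r_m$ and the length $\gamma$ of the node to which $R^+_{r_m}$ was applied. We have $m=0$ exactly when $\gamma=|x|$. If $m>0$, repeat the argument with $y{\restriction}\gamma$. ∎

**Proposition 4.2.** *The family $\langle T^\eta:\eta\in{}^\kappa2\rangle$ is jointly $\lambda$-free.*

*Proof.* Let $(\eta_j,t_j)$, for $j<\chi$, be distinct pairs with $t_j\in T^{\eta_j}_\epsilon$, where $0<\chi<\lambda$. Let $\mathbf P$ be the product of the corresponding cones. By the *length* of an element of $\mathbf P$ we mean the common length of its coordinates.

Since $\lambda^\chi=\lambda$, $\mathbf P$ is a normal splitting $\kappa$-tree. So it suffices to show that a given maximal antichain $\mathcal A\subseteq\mathbf P$ is bounded. Fix $\epsilon_1\ge\epsilon$ such that any two distinct functions among the $\eta_j$ differ below $\epsilon_1$.

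*Defining the functions $F_\xi$.* Enumerate as $\langle\vec x^{\,\xi}:\xi<\kappa\rangle$ all sequences $\langle x_j:j<\chi\rangle$ with $x_j\in T^{\eta_j}$. The coordinates may have different lengths.

For $\xi<\kappa$ and $\zeta\ge\epsilon_1$, let $Y_{\xi,\zeta}$ be the set of $\vec y\in\mathbf P$ of length $\zeta+1$ for which a single route $r$ satisfies
$$y_j=r^{\eta_j}(x^\xi_j)\qquad\text{for all }j<\chi.$$
This set has size at most $\lambda$. By maximality and normality there is $\theta>\zeta$ such that each $\vec y\in Y_{\xi,\zeta}$ has an extension $\vec y^{\,*}\in\mathbf P$ of length $\theta$ that extends a member of $\mathcal A$. Define
$$\tau(\eta_j{\restriction}\theta,\ y_j)=y^*_j\qquad(\vec y\in Y_{\xi,\zeta},\ j<\chi).$$

These assignments do not conflict. The pair $(\eta_j{\restriction}\theta,y_j)$ determines $(\eta_j,t_j)$, and hence $j$. By Lemma 4.1, $y_j$ then determines the route, and hence the whole tuple $\vec y$. So $\tau$ is a table of height $\theta$.

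Let $F_\xi(\zeta)$ be an ordinal $\beta$ with $(\theta_\beta,\tau_\beta)=(\theta,\tau)$. Then $\beta>\zeta$, and by the definition of $e^*_\beta$,
$$\langle e^*_\beta(y_j):j<\chi\rangle\text{ extends a member of }\mathcal A\text{ for every }\vec y\in Y_{\xi,\zeta}.\tag{4.1}$$
Here and below, maps applied to the $j$th coordinate are those of $T^{\eta_j}$. For $\zeta<\epsilon_1$, put $F_\xi(\zeta)=\zeta+1$.

*Sealing the antichain.* Choose $\alpha\in S$ above $\epsilon_1$ as in Lemma 2.3. We may also require that every sequence $\vec x$ whose coordinates all have length less than $\alpha$ has an index below $\alpha$. This holds at all points of $S$ in some club, because such a sequence is bounded below $\alpha$, and at most $\lambda$ sequences lie below any fixed bound.

Let $\vec y\in\mathbf P$ have length $\alpha$. By Lemma 3.1, there is $\xi<\alpha$ such that $y_j=R_{p_\alpha}(x^\xi_j)$ and $|x^\xi_j|<\alpha$ for all $j$. Apply Lemma 2.3 to $\xi$ and to an ordinal below $\alpha$ that exceeds $\epsilon_1$ and all the $|x^\xi_j|$. This gives intervals $I_l=[\gamma_l,\beta_l)$ for $1\le l\le n$. We claim that for each $l$:

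- **(a)** a single route $r$ satisfies $y_j{\restriction}\gamma_l=r^{\eta_j}(x^\xi_j)$ for all $j$;
- **(b)** $y_j{\restriction}\beta_l=e_{\beta_l}(y_j{\restriction}\gamma_l)$ for all $j$.

For $l=1$ we have $\gamma_1=\zeta+1$, where $\zeta<\beta_1$ are consecutive points of $C_\alpha$ above all the $|x^\xi_j|$. By (3.1), the route $\langle p_\alpha|\zeta\rangle$ witnesses (a), and (R2) gives (b).

Suppose the claim holds for some $l<n$. Since $I_l\notin Z$, (b) and (3.2) give
$$y_j{\restriction}\beta_l=R_p(y_j{\restriction}\gamma_l),\qquad p=p_{\gamma_l,\beta_l}.$$
The plan $p$ is the same for all $j$. If $I_{l+1}=[\gamma_l,\min(C_{\beta_l}\setminus\gamma_l))$, keep the same route and use (3.1) and (R1). Otherwise $\gamma_{l+1}=\zeta+1$, where $\zeta<\beta_{l+1}$ are consecutive points of $C_{\beta_l}\setminus\gamma_l$. In that case append $p|\zeta$ to the route and use (3.1) and (R2). This proves the claim.

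Finally, $I_n\in Z$. Put $p=s(c_{I_n},1,\gamma_n)$, which again is the same for all $j$. By (b) and (3.2), $R_p(y_j{\restriction}\gamma_n)\subseteq y_j$. Let $\zeta$ and $\beta=F_\xi(\zeta)$ be consecutive points of $c_{I_n}$. Appending $p|\zeta$ to the route from (a) shows that
$$\langle y_j{\restriction}(\zeta+1):j<\chi\rangle\in Y_{\xi,\zeta}.$$
By (R2), $y_j{\restriction}\beta=e^*_\beta(y_j{\restriction}(\zeta+1))$ for all $j$. So by (4.1), $\vec y$ properly extends a member of $\mathcal A$.

Since $\vec y$ was arbitrary, every member of $\mathcal A$ has length less than $\alpha$. ∎

**Proof of Theorem 2(2).** Change only the definition of the limit levels. Take all $\beta$-branches when $\operatorname{cf}\beta<\lambda$, and only the canonical branches when $\beta\in S$. The sequence $\langle q_\delta\rangle$ is no longer used.

Lemma 3.1 was needed only to know that every node on a level in $S$ is canonical, which now holds by definition. Apart from fullness, (H4) was used only at accumulation points of small sets, where now nothing is omitted. The rest of Sections 3 and 4 applies unchanged. ∎

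## 5. Proof of Theorem 3

This section is independent of Sections 2–4. Trees here need not be rooted, and a branch may have several minimal upper bounds.

In a Souslin tree, the minimal nodes whose cones are bounded form an antichain. So all nodes with bounded cones lie below some level. Deleting the levels below it turns a full Souslin tree into a normal full one. We may therefore assume throughout that $T$ is a normal full $\kappa$-Aronszajn tree.

Kurepa's lemma [K, Proposition 7.9] says that a $\kappa$-tree has a cofinal branch if its levels all have size less than some fixed cardinal below $\kappa$. Apply it to the cones of $T$. It follows that, for each cardinal $\mu<\kappa$, every node has at least $\mu$ extensions on every sufficiently high level. Note also that the restriction of $T$ to a club of levels is again normal and full.

### Part (1)

Let $\kappa=\lambda^+$. After restricting to a club of levels, we may assume that every node has $\lambda$ immediate successors. By fullness, there are at most $\lambda$ many $\delta$-branches for each limit $\delta<\kappa$. There are at least $2^{\aleph_0}$ many $\omega$-branches, so $\lambda>\omega$.

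Let $\theta<\lambda$ be an infinite cardinal. Some node on level $1$ lies on no vanishing branch of length at most $\theta$. Above it, any sequence of $\theta$ choices of immediate successors can be carried out. This gives $\lambda^\theta$ many $\theta$-branches. Hence $\lambda^{<\lambda}=\lambda$, and $\lambda$ is regular.

Label the nodes on successor levels by elements of ${}^{<\lambda}2$, so that every label occurs among the immediate successors of every node. We decode a $\delta$-branch $b$, for limit $\delta\le\lambda$, as follows. Put $\gamma_0=0$. While $\gamma_k<\delta$, let $u_k$ be the label of the node of $b$ on level $\gamma_k+1$, and put $\gamma_{k+1}=\max\{\gamma_k+1,|u_k|\}$. Take suprema at limits. Put $D(b)=\bigcup_ku_k$.

For limit $\delta<\lambda$, put $g_\delta=D(b)$ if $b$ is a vanishing $\delta$-branch and $D(b)\in{}^\delta2$. Otherwise let $g_\delta\in{}^\delta2$ be arbitrary. Call $g\in{}^\lambda2$ *missed* if $\{\delta:g{\restriction}\delta=g_\delta\}$ is nonstationary.

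Let $g$ be missed. Choose an increasing continuous sequence $\langle\gamma_k:k<\lambda\rangle$ in $\lambda$, with $\gamma_0=0$ and $g{\restriction}\gamma_k\ne g_{\gamma_k}$ for all limit $k$. Build a chain of nodes $x_k\in T_{\gamma_k}$, taking $x_{k+1}$ at or above an immediate successor of $x_k$ labelled $g{\restriction}\gamma_{k+1}$. At a limit $k$, the branch built so far decodes to $g{\restriction}\gamma_k$. It therefore does not vanish, and we can continue. The resulting $\lambda$-branch decodes to $g$.

So at most $\lambda$ functions are missed. Choose $u\in{}^\lambda2$ that is not of the form $\xi\mapsto g(2\xi)$ for any missed $g$. Given $h\in{}^\lambda2$, the function $g$ defined by $g(2\xi)=u(\xi)$ and $g(2\xi+1)=h(\xi)$ is not missed. Hence the functions $\xi\mapsto g_\delta(2\xi+1)$, for limit $\delta<\lambda$, form a $\diamondsuit(\lambda)$-sequence. ∎

### Part (2)

Let $\kappa$ be a limit cardinal, and suppose the set in question is nonstationary. We find an antichain of size $\kappa$.

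Choose a club $E\subseteq\kappa$ of uncountable cardinals, each of which is singular or fails $\diamondsuit$. Write $\gamma'$ for the next point of $E$ after $\gamma$. Thinning $E$, we may assume that each node on a level $\gamma\in E$ has at least $\gamma$ extensions on level $\gamma'$. Colour the nodes on level $\gamma'$ by the countably many eventually zero elements of ${}^\omega2$, so that each node on level $\gamma$ has at least $\gamma$ extensions of each colour.

Let $n<\omega$ and $h:E\to{}^n2$. For nodes $x\le y$ on levels $\gamma\le\mu$ in $E$, write $x\le_hy$ if, for every $\zeta\in E\cap[\gamma,\mu)$, the colour of the node on level $\zeta'$ at or below $y$ begins with $h(\zeta)$. This relation is transitive.

**Claim.** *For all $\gamma\le\mu$ in $E$, all such $n$ and $h$, and all $x\in T_\gamma$, there is $y\in T_\mu$ with $x\le_hy$.*

*Proof.* We use induction on $\mu$, for all $n$ and $h$ simultaneously. The only nontrivial case is $\gamma<\mu\in\operatorname{acc}(E)$.

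Suppose $\mu$ is singular. By first extending $x$, we may assume $\gamma>\operatorname{cf}\mu$. Fix a club $c$ in $\mu$ of size $\operatorname{cf}\mu$, with $c\subseteq E\cap[\gamma',\mu)$. There are at least $\gamma$ nodes $x_0\ge_hx$ on level $\gamma'$. Choose one that lies on no vanishing $\delta$-branch with $\delta\in\operatorname{acc}(c)\cup\{\mu\}$. Use the induction hypothesis to build a $\le_h$-increasing chain from $x_0$ along $c$. By the choice of $x_0$, it has an upper bound at every limit step, including $\mu$.

Suppose $\mu$ is regular. Choose $x_0\ge_hx$ on level $\gamma'$ that lies on no vanishing $\mu$-branch. Put $E_0=E\cap[\gamma',\mu)$. If $\delta\in\operatorname{acc}(E_0)$ has a vanishing branch $b$, let $X_\delta$ be the set of $\zeta\in E_0\cap\delta$ such that the colour of the node of $b$ on level $\zeta'$ has value $1$ at $n$.

If the $X_\delta$ guessed every subset of $E_0$ stationarily often, the increasing enumeration of $E_0$ would turn them into a $\diamondsuit(\mu)$-sequence. So there are $X\subseteq E_0$ and a club $c\subseteq E_0$ such that $X\cap\delta\ne X_\delta$ whenever $\delta\in c$ and $X_\delta$ is defined.

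Define $\bar h:E\to{}^{n+1}2$ by appending to $h(\zeta)$ the digit $1$ if $\zeta\in X$, and $0$ otherwise. Use the induction hypothesis to build a $\le_{\bar h}$-increasing chain from $x_0$ along $c$. At $\delta\in\operatorname{acc}(c)$, the branch built so far records $X\cap\delta$, so it does not vanish. At $\mu$ it does not vanish, by the choice of $x_0$. This proves the claim.

Apply the claim with $h$ constantly $\langle0\rangle$ and a fixed node $x$ on level $\min E$. For each $\mu\in E$, choose $y_\mu\ge_hx$ on level $\mu$, and an extension $z_\mu$ of $y_\mu$ on level $\mu'$ whose colour begins with $1$. If $\mu<\nu$ are in $E$, the node below $z_\nu$ on level $\mu'$ has a colour beginning with $0$. So $\{z_\mu:\mu\in E\}$ is an antichain of size $\kappa$.

Finally, $\diamondsuit(\mu)$ implies $2^{<\mu}=\mu$. So the stationarity just proved makes $\kappa$ strongly Mahlo. ∎

## 6. The remaining proofs

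**Proof of Theorem 2(1).** Sections 3 and 4 give the required family, except that each node has $\lambda$ immediate successors. We replace each successor step by a binary block of height $\lambda$.

By Theorem 3(1), $\diamondsuit(\lambda)$ holds. So there are pairs $(\nu_\delta,w_\delta)\in\lambda\times{}^\delta2$, for $\delta<\lambda$, such that each $(\nu,w)\in\lambda\times{}^\lambda2$ satisfies $(\nu,w{\restriction}\delta)=(\nu_\delta,w_\delta)$ stationarily often. Obtain $B^\nu$ from ${}^{\le\lambda}2$ by deleting $w_\delta$ and all its extensions whenever $\delta<\lambda$ is a limit, $\nu_\delta=\nu$, and $w_\delta$ is not eventually zero.

Every node of $B^\nu$ below the top has two immediate successors, and can be extended by zeros to the top. By Fodor's lemma, every top node is eventually zero. Every sequence with finitely many ones survives. So there are exactly $\lambda$ top nodes, which we list without repetition as $u_{\nu,i}$, $i<\lambda$. At each limit $\delta<\lambda$, at most one branch vanishes in all the $B^\nu$ together. None vanishes at $\lambda$.

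For $T=T^\eta$, choose $\nu:T\to\lambda$ injective on each level. Define $\pi$ on $T$ by $\pi(\emptyset)=\emptyset$ and $\pi(t^\frown\langle i\rangle)=\pi(t)^\frown u_{\nu(t),i}$, taking unions at limits. Put
$$\widehat T=\{\pi(t)^\frown w:t\in T,\ w\in B^{\nu(t)}\}.$$
This is a normal binary splitting $\kappa$-tree, and $\pi$ is an isomorphism from $T$ onto its restriction to the levels $\lambda\cdot\gamma$.

At a level $\lambda\cdot\gamma$ with $\gamma$ a limit, the vanishing branches correspond to those of $T$. At a level $\lambda\cdot\gamma+\delta$ with $0<\delta\le\lambda$ a limit, at most one branch vanishes, because $\nu$ is injective on $T_\gamma$. So $\widehat T$ is full.

Suppose a product of fewer than $\lambda$ distinct cones of the new trees had an antichain of size $\kappa$. Fix $\gamma$ with $\lambda\cdot\gamma$ above the roots of the cones. Extend the members of the antichain to levels that are multiples of $\lambda$ above $\lambda\cdot\gamma$. Then pass to $\kappa$ many of them with the same restriction to level $\lambda\cdot\gamma$. Pulling back by the maps $\pi$ contradicts Proposition 4.2. These products are splitting $\kappa$-trees, so they are Souslin. ∎

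**Proof of Theorem 1.** Clearly (4) implies (2) and (3). Each of those implies (1) by Theorem 3.

Assume (1). Then $\lambda^{<\lambda}=\lambda$, so by Theorem 2 it suffices to verify $\clubsuit^{\rm loc}_\lambda$. We transfer diamond along the square, as in [RYY]. Let $\langle h_\nu:\nu<\lambda\rangle$, with $h_\nu:\nu\to\lambda$, guess every function from $\lambda$ to $\lambda$ stationarily often. Let $\langle C_\delta:\delta\in\Gamma\rangle$ witness $\square^B_\lambda$. For $\delta\in\Gamma\setminus S$, define $q_\delta$ on $C_\delta$ by
$$q_\delta(\gamma)=h_{\operatorname{otp}(C_\delta)}\big(\operatorname{otp}(C_\delta\cap\gamma)\big).$$
Choose the other $q_\delta$ arbitrarily.

Given $\alpha\in S$ and $g:\alpha\to\lambda$, let $\pi:\lambda\to C_\alpha$ be the increasing enumeration. For stationarily many limit $\nu<\lambda$ we have $(g\circ\pi){\restriction}\nu=h_\nu$. For each such $\nu$, coherence gives $q_{\pi(\nu)}\subseteq g$. ∎

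**Proof of Corollary 4.** (1) Necessity follows from Theorem 3 and the tree property at weakly compact cardinals. Sufficiency was known. For successors it also follows from Theorem 1. For Mahlo cardinals that are not weakly compact, it is [RYY, Corollary 4.3], after [Sh].

(2) Jensen obtained GCH together with Souslin's Hypothesis in a cardinal-preserving extension of $L$ [DJ]. There $\square_{\omega_1}$ holds and $\diamondsuit(\omega_1)$ fails. Apply Theorem 3(1).

(3) The extension satisfies CH and $2^{\aleph_1}=\aleph_2=\kappa$. It satisfies $\square(\omega_2)$, because $\square(\kappa)$ holds whenever a regular uncountable $\kappa$ is not weakly compact in $L$ [T]. The collapse is equivalent to the collapse followed by $\mathrm{Add}(\omega_1,\kappa)$. So by Theorem 2 it suffices to show that, under CH, $\mathrm{Add}(\omega_1,\omega_2)$ forces $\clubsuit^{\rm loc}_{\omega_1}$.

Present that forcing as follows. A condition is a countable partial function $p$ on the ordinals $\delta<\omega_2$ of cofinality $\omega$, where $p(\delta)$ maps a countable cofinal subset of $\delta$ into $\omega_1$. Let $q_\delta$ be the generic value at such a $\delta$, and choose the other $q_\delta$ arbitrarily.

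Let $\operatorname{cf}\alpha=\omega_1$, and let $p_0$ force that $\dot g:\alpha\to\omega_1$ and that $\dot E$ is club in $\alpha$. Choose conditions $p_{m+1}\supseteq p_m$, increasing ordinals $\delta_m<\alpha$, and values $i_m$ such that
$$\sup(\operatorname{dom}(p_m)\cap\alpha)<\delta_m\quad\text{and}\quad p_{m+1}\Vdash\text{``}\delta_m\in\dot E\text{ and }\dot g(\delta_m)=i_m\text{''}.$$
The ordinal $\delta=\sup_m\delta_m$ is not in the domain of $\bigcup_mp_m$. Assign it the function $\delta_m\mapsto i_m$. The resulting condition forces $\delta\in\dot E$ and $q_\delta\subseteq\dot g$, as required.

For the last assertion, start in $L$ with the least Mahlo cardinal. By Solovay's theorem, $\square_{\omega_1}$ fails after a Mahlo cardinal is Lévy collapsed to $\omega_2$. The principles $\square_{\omega_1}$ and $\square^B_{\omega_1}$ are equivalent; see [HRY, §2]. ∎

**Remark.** In Theorem 2(1), $\clubsuit^{\rm loc}_\lambda$ cannot be replaced by $\diamondsuit(\lambda)$. By [RYY, Proposition 2.3], relative to a Mahlo cardinal, $\mathrm{GCH}+\diamondsuit(\omega_1)+\square(\omega_2)$ is consistent with there being no full $\aleph_2$-Souslin tree. I do not know whether a full $\lambda^+$-Souslin tree implies $\clubsuit^{\rm loc}_\lambda$, or whether $\square_\lambda+\diamondsuit(\lambda)$ yields such a tree when $2^\lambda>\lambda^+$.

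## References

[BR1] A. M. Brodsky and A. Rinot, *Distributive Aronszajn trees*, arXiv:1707.05048.

[BR2] A. M. Brodsky and A. Rinot, *A remark on Schimmerling's question*, Order 36 (2019), 525–561.

[BRY] A. M. Brodsky, A. Rinot and S. Yadai, *Proxy principles in combinatorial set theory*, arXiv:2403.14815.

[D] K. J. Devlin, *Variations on $\diamondsuit$*, J. Symbolic Logic 44 (1979).

[DJ] K. J. Devlin and H. Johnsbråten, *The Souslin Problem*, Lecture Notes in Mathematics 405, Springer, 1974.

[HRY] Y. Hayut, A. Rinot and Z. You, *More notions of forcing add a square*, arXiv:2607.23637.

[K] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[KS] M. Kojman and S. Shelah, *$\mu$-complete Souslin trees on $\mu^+$*, arXiv:math/9306215.

[R] A. Rinot, *Souslin trees at successors of regular cardinals*, arXiv:1812.08743.

[RYY] A. Rinot, S. Yadai and Z. You, *Full Souslin trees at small cardinals*, J. London Math. Soc. (2024); arXiv:2308.00299. Numbering follows the arXiv version.

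[Sh] S. Shelah, *On full Souslin trees*, arXiv:math/9608215.

[T] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
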